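\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Algebraically stable Runge--Kutta methods are gradient stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every algebraically stable Runge--Kutta method has a discrete energy law for every gradient flow with a semiconvex energy on a Hilbert space. The only restriction on the step size $\tau$ is $\tau\lambda\le\eta$, where $\lambda$ is the semiconvexity constant and $\eta$ depends on the Butcher tableau alone. No Lipschitz condition, smoothness or bound on the solution is required. Thus algebraic stability implies gradient stability in the sense of Stuart and Humphries. For the Gauss and Radau IIA families, $\eta$ does not depend on the order. For the Gauss, Radau and Lobatto IIIC methods of order at least two, the Moreau envelope of the energy is dissipated, with no condition on the ratios of consecutive steps. The Radau IIA and Lobatto IIIC methods of all orders also dissipate the original energy over any block of steps whose length exceeds a constant of the method. Finally, we obtain an error estimate of optimal order for nonsmooth energies.
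\end{abstract}

\maketitle

\section{Introduction}

A gradient flow moves a state in the direction in which its energy falls fastest. We write it as
\begin{equation}\label{gf}
u'(t)\in-\partial E(u(t)),\qquad u(0)=u_0,
\end{equation}
in a real Hilbert space $H$. The energy $E:H\to(-\infty,+\infty]$ is proper and lower semicontinuous, and our only structural assumption is that
\begin{equation}\label{sc}
E+\tfrac{\lambda}{2}|\cdot|^2\quad\text{is convex for some }\lambda\ge0 .
\end{equation}
For differentiable $E$ this is the one-sided Lipschitz condition on $-\nabla E$. The standard phase-field models are of this type:
\begin{itemize}
\item the Allen--Cahn equation $u_t=\epsilon^2\Delta u-F'(u)$;
\item the Cahn--Hilliard equation $u_t=\Delta(-\epsilon^2\Delta u+F'(u))$;
\item the thin film equation $u_t=-\epsilon^2\Delta^2u+\nabla\cdot F'(\nabla u)$.
\end{itemize}
The first two are the $L^2$ and $H^{-1}$ gradient flows of
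\begin{equation}\label{GL}
E(u)=\int_\Omega\Big(\frac{\epsilon^2}{2}|\nabla u|^2+F(u)\Big)dx .
\end{equation}
The quartic, logarithmic and double obstacle potentials all lead to \eqref{sc}, although none of them has a Lipschitz derivative.

Much work has gone into high-order schemes that inherit the decay of $E$. Fu, Tang and Yang \cite{FTY} gave a matrix criterion under which stabilized implicit-explicit Runge--Kutta (RK) methods decrease $E$ for Lipschitz nonlinearities, and found a third-order method that satisfies it. Exponential methods are treated in \cite{FSY,QZZ}; the second paper reaches arbitrary order under a step restriction involving the Lipschitz constant. The Lipschitz assumption is removed for the phase field crystal model in \cite{LNY}. Implicit tableaux designed to decrease $E$ are constructed in \cite{SL,ZEG,Xu}. Auxiliary variable methods \cite{ALL,GZW} reach arbitrary order by enlarging the system so that the energy becomes quadratic.

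A more basic question concerns the classical stiff integrators, used without modification. Stuart and Humphries \cite{SH} call a method \emph{gradient stable} if, for coercive energies satisfying \eqref{sc} and for steps below a threshold independent of the initial value, it has a Lyapunov function. This function must be bounded below and coercive, and it may stay constant along a numerical solution only at an equilibrium. The property is known for the $\theta$-methods with $\frac12\le\theta\le1$ \cite{SH} and for the BDF methods up to order five \cite{BPA}.

Among RK methods the natural candidates are the algebraically stable ones \cite{BB,Cr}, which include the Gauss, Radau and Lobatto IIIC methods. Humphries and Stuart \cite{HS} showed that for dissipative systems in finite dimensions they keep the gradient structure inside an absorbing set when the step is small enough. Hairer and Lubich \cite{HL} showed that they reduce $E$ itself under a restriction that is mild for stiff semilinear problems. Such a restriction must involve more than $\lambda$; see Section \ref{sharp}. Recent positive and negative results for B-stable schemes are in \cite{RS}. As far as we know, it has remained open whether algebraic stability implies gradient stability under \eqref{sc} alone. The difficulty is that algebraic stability is a statement about quadratic functionals, while \eqref{sc} gives no upper bound on the Hessian of $E$.

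In this work we answer the question affirmatively. We prove the following.
\begin{enumerate}
\item Every algebraically stable method dissipates an explicit modified energy when $\tau\lambda\le\eta$, and is gradient stable (Theorem \ref{main}, Corollary \ref{gs}). For convex $E$ there is no step restriction. For Gauss and Radau IIA methods $\eta$ is an absolute constant (Proposition \ref{K3}).
\item For the classical families, the Moreau envelope $E_h$ is dissipated by all steps $\tau\le2h$, under an explicit bound on $h\lambda$ (Theorem \ref{moreau}).
\item Radau IIA and Lobatto IIIC methods of every order dissipate the original energy after a delay of a fixed number of steps (Theorem \ref{orig}).
\item The optimal error bounds known for the backward Euler method with nonsmooth energies \cite{Ru,NSV} hold for all the classical families (Theorem \ref{err}).
\end{enumerate}

The proofs add up subgradient inequalities with nonnegative weights, a technique familiar from optimization \cite{DT}. The point here is that algebraic stability evaluates such a sum exactly if the weights are affine in the nodes of the adjoint method and the total weight of stage $i$ is proportional to $b_i$. Moreau envelopes were used as Lyapunov functions for first-order optimization methods in \cite{DD}, and our general modified energy resembles the inf--sup regularization of \cite{LL}.

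Section \ref{sec2} fixes the setting and proves two identities. The energy laws are in Section \ref{sec3} and the error estimate is in Section \ref{sec4}. Section \ref{sec5} treats particular methods and the sharpness of the hypotheses, and Section \ref{sec6} concludes.

\section{Preliminaries}\label{sec2}

\subsection{Semiconvex energies}
We denote the inner product of $H$ by $(\cdot,\cdot)$. For $x\in\dom E$, the relation $\xi\in\partial E(x)$ means that
\begin{equation}\label{sub}
E(y)\ge E(x)+(\xi,y-x)-\tfrac\lambda2|y-x|^2\qquad\text{for all }y\in H .
\end{equation}
For a convex combination $\bar y=\sum_j\theta_jy_j$, Jensen's inequality takes the form
\begin{equation}\label{jensen}
E(\bar y)\le\sum_j\theta_jE(y_j)+\frac\lambda2\sum_j\theta_j|y_j-\bar y|^2 .
\end{equation}
For $h>0$ with $h\lambda<1$, the Moreau envelope is
\[
E_h(u)=\min_{y\in H}\Big(E(y)+\frac{|y-u|^2}{2h}\Big).
\]
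We use the following standard facts, which reduce to the convex case \cite{Br} by \eqref{sc}. The minimizer $J_hu$ is unique, and $(u-J_hu)/h\in\partial E(J_hu)$. The function $E_h$ is continuous and semiconvex with constant $\lambda/(1-h\lambda)$. If $h\lambda\le\frac14$, then \eqref{sub} and $|y-u|^2\ge\frac12|y-x|^2-|x-u|^2$ give
\begin{equation}\label{low}
E_h(u)\ge E(x)-2h|\xi|^2-\frac{|x-u|^2}{2h}\qquad\text{for }\xi\in\partial E(x).
\end{equation}

\subsection{Algebraically stable Runge--Kutta schemes}
Consider a tableau $A=(a_{ij})$, $b=(b_i)$ with $s$ stages, $\sum_ib_i=1$ and $c_i=\sum_ja_{ij}$. A step from $u=u_n$ to $u^+=u_{n+1}$ is
\begin{equation}\label{rk}
v_i=u+\sum_ja_{ij}k_j,\qquad k_i\in-\tau\,\partial E(v_i),\qquad u^+=u+\sum_ib_ik_i .
\end{equation}
The method is \emph{algebraically stable} if $b_i>0$ and the matrix
\[
M=(b_ia_{ij}+b_ja_{ji}-b_ib_j)_{i,j}
\]
is positive semidefinite. We assume this throughout. Allowing $b_j=0$ adds nothing: then the $j$th row of $M$ vanishes, so stage $j$ is not used by any stage of positive weight and can be deleted.

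A \emph{numerical solution} is any sequence satisfying \eqref{rk} for all $n\ge0$. Uniqueness of the stages is never needed; for their existence see Corollary \ref{gs} and Remark \ref{solv}. Put
\[
\bar v=\sum_ib_iv_i,\qquad W=\sum_ib_i|v_i-\bar v|^2,\qquad Q=\sum_{i,j}M_{ij}(k_i,k_j)\ge0 .
\]
We write $v_{n,i},k_{n,i},\bar v_n,W_n,Q_n$ when the step matters. Expanding the square gives the classical identity
\begin{equation}\label{as}
|u^+-y|^2-|u-y|^2=2\sum_ib_i(k_i,v_i-y)-Q\qquad(y\in H).
\end{equation}
Together with \eqref{sub} it implies
\begin{equation}\label{evi}
\sum_ib_iE(v_i)\le E(y)+\frac{|u-y|^2-|u^+-y|^2}{2\tau}+\frac\lambda2\sum_ib_i|v_i-y|^2 .
\end{equation}

Define
\[
d_i=\frac1{b_i}\sum_jb_ja_{ji},\qquad \bar d=\sum_ib_id_i=\sum_ib_ic_i ,
\]
so that
\begin{equation}\label{halves}
\bar v-u=\sum_ib_id_ik_i,\qquad u^+-\bar v=\sum_ib_i(1-d_i)k_i .
\end{equation}
Let $K$ be any number with
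\begin{equation}\label{K}
|a_{ij}|\le Kb_j\qquad\text{for all }i,j .
\end{equation}
Then $|c_i|,|d_i|\le K$. With $\mathbf 1=(1,\dots,1)^T$ we have $\mathbf 1^TM\mathbf 1=2\bar d-1$, so $\frac12\le\bar d\le K$. If the order is at least two, then $\bar d=\frac12$ and hence $M\mathbf 1=0$. Since $(M\mathbf 1)_i=b_i(c_i+d_i-1)$, in that case
\begin{equation}\label{d1}
d_i=1-c_i .
\end{equation}

\subsection{Two identities for a single step}
Replacing $E$ by $\tau E$ and $\lambda$ by $\tau\lambda$ reduces any step to $\tau=1$. We may also translate $H$ and add a constant to $E$. We call a step \emph{normalized} if
\[
\tau=1,\qquad\bar v=0,\qquad\sum_ib_iE(v_i)=0 .
\]
For a point $y$ with a chosen $k_y\in-\partial E(y)$, and for $w\in\dom E$, set
\[
D_y(w)=E(w)-E(y)+(k_y,w-y),\qquad G_y(w)=D_y(w)+\lambda|w-y|^2 .
\]
By \eqref{sub},
\begin{equation}\label{DG}
D_y(w)\ge-\tfrac\lambda2|w-y|^2,\qquad |D_y(w)|\le G_y(w).
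\end{equation}
For the pair $(v_i,k_i)$ we write $D_i$ and $G_i$, and we put $\bar D_i=\sum_jb_jD_i(v_j)$.

\begin{lemma}\label{L1}
For a normalized step,
\[
2\sum_ib_i\bar D_i=|u|^2-|u^+|^2-Q .
\]
If $y\in\dom E$ and $\theta_i=\sigma d_i+\sigma'(1-d_i)$ with $\sigma,\sigma'\in\mathbb R$, then
\[
\sum_ib_i\theta_i\big(D_i(y)-\bar D_i\big)=\Big(\sum_ib_i\theta_i\Big)E(y)-\sigma(u,y)+\sigma'(u^+,y).
\]
\end{lemma}

\begin{proof}
The normalization gives $\bar D_i=-E(v_i)-(k_i,v_i)$, so the first formula is \eqref{as} with $y=0$. It also gives
\begin{equation}\label{diffD}
D_i(y)-\bar D_i=E(y)+(k_i,y),
\end{equation}
and the second formula follows from \eqref{halves}.
\end{proof}

The next identity bounds the spread $W$ of the stages by the quantities $D_i(v_j)$. It will let us absorb the terms containing $\lambda$.

\begin{lemma}\label{L2}
Consider a normalized step and $k_y\in-\partial E(y)$. Let $t_0+\sum_ib_it_i=1$ and $\kappa=t_0k_y+\sum_ib_it_ik_i$. Then
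\[
W=\sum_{i,j}b_j(a_{ji}-b_id_i)D_i(v_j)
+\sum_jb_j(c_j-\bar d)\Big[(\kappa,v_j)-t_0D_y(v_j)-\sum_ib_it_iD_i(v_j)\Big].
\]
\end{lemma}

\begin{proof}
Let $n_{ji}=a_{ji}-b_id_i$. Then $v_j=\sum_in_{ji}k_i$ by \eqref{halves}, and
\[
\sum_jb_jn_{ji}=0,\qquad\sum_in_{ji}=c_j-\bar d .
\]
Hence \eqref{diffD} with $y=v_j$ yields
\[
W=\sum_{i,j}b_jn_{ji}(k_i,v_j)=\sum_{i,j}b_jn_{ji}D_i(v_j)-\sum_jb_j(c_j-\bar d)E(v_j).
\]
The bracket in the statement equals $-E(v_j)$ plus a term independent of $j$. That term drops out because $\sum_jb_j(c_j-\bar d)=0$.
\end{proof}

\section{Energy decreasing property}\label{sec3}

\subsection{Main theorem}
With $K$ as in \eqref{K}, set
\[
\delta=\frac1{4K}\le\frac12,\qquad\rho=1-\delta,\qquad
\alpha=\frac{(1+\delta)(\rho+\delta\bar d)}{\delta},\qquad
\beta=\frac{\rho(1-\delta\bar d)}{\delta}.
\]
Then $\beta\ge\frac34$ and $\mu:=\alpha-\beta=\rho+2\bar d\ge\frac32$. Let
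\[
q(u,x,z)=|x-u|^2+\rho\,(x-u,z-x)-\tfrac\delta2|z-x|^2,
\]
and define the modified energy
\begin{equation}\label{V}
V(u)=\frac1\mu\,\inf_{x\in\dom E}\ \sup_{z\in\dom E}\Big(\alpha E(x)-\beta E(z)+\frac{q(u,x,z)}{\tau}\Big).
\end{equation}

\begin{theorem}\label{main}
There are constants $\eta,\gamma,C>0$, depending only on $K$, such that the following holds for every algebraically stable method and every energy satisfying \eqref{sc}, provided $\tau\lambda\le\eta$.
\begin{enumerate}
\item[(i)] $V$ is finite and continuous on $H$, and $V\ge E_{\mu\tau/2}\ge\inf E$. For all $u\in H$ and $\xi\in\partial E(x)$,
\begin{equation}\label{close}
|V(u)-E(x)|\le C\big(\tau^{-1}|u-x|^2+\tau|\xi|^2\big).
\end{equation}
\item[(ii)] Every numerical solution satisfies
\begin{align}
V(u_{n+1})&\le V(u_n)-\frac\gamma\tau\,(W_n+Q_n),\label{law1}\\
V(u_{n+2})&\le V(u_n)-\frac\gamma\tau\,|\bar v_{n+1}-\bar v_n|^2 .\label{law2}
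\end{align}
\item[(iii)] Every solution of \eqref{rk} satisfies, for all $\xi\in\partial E(x)$,
\begin{equation}\label{apriori}
|\bar v-x|^2+W\le C\big(|u-x|^2+\tau^2|\xi|^2\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We take $\tau=1$. The constants $\gamma$ and $C$ may change from line to line. They depend only on $K$, as do all smallness conditions on $\lambda$. Let $\Phi(u,x)$ be the supremum in \eqref{V}, so that $\mu V(u)=\inf_x\Phi(u,x)$.

\emph{Step 1: properties of $\Phi$.}
Assume $\beta\lambda\le\delta/2$ and $\mu\lambda\le\frac12$. Completing the square in $z$ gives
\begin{equation}\label{Phi}
\Phi(u,x)=\alpha E(x)-\beta E_{\beta/\delta}\Big(\frac{x-\rho u}{\delta}\Big)+\Big(1+\frac{\rho^2}{2\delta}\Big)|x-u|^2 .
\end{equation}
The supremum is attained at $z=J_{\beta/\delta}((x-\rho u)/\delta)$, and
\begin{equation}\label{kz}
k_z:=\beta^{-1}(\delta z-x+\rho u)\in-\partial E(z).
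\end{equation}
Testing the supremum with $z=x$ gives
\begin{equation}\label{Plow}
\Phi(u,x)\ge\mu E(x)+|x-u|^2 .
\end{equation}
If $\xi\in\partial E(x)$, we bound $E(z)$ from below by \eqref{sub} and maximize over $z$. This gives
\begin{equation}\label{Pup}
\Phi(u,x)\le\mu E(x)+|x-u|^2+\delta^{-1}|\rho(x-u)-\beta\xi|^2 .
\end{equation}
By \eqref{Plow}, $V\ge E_{\mu/2}$. Now \eqref{low} and \eqref{Pup} give \eqref{close}, and in particular $V$ is finite. By \eqref{Phi}, $\Phi(\cdot,x)-C|\cdot|^2$ is concave and continuous, with $C$ independent of $x$. So $\mu V-C|\cdot|^2$ is concave, upper semicontinuous and finite, and therefore continuous. This proves (i).

\emph{Step 2: an energy identity.}
Consider a normalized step and fix $x\in\dom E$. The convex set $\dom E$ contains $\bar v=0$, hence also $\rho x$. Let $z$ be the maximizer for $\Phi(u,x)$ and $w$ the maximizer for $\Phi(u^+,\rho x)$. Introduce the weights
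\[
\theta_i=(1+\delta)(\rho+\delta d_i),\qquad
\theta_i'=\rho(1-\delta d_i),\qquad
\theta_i''=\delta(1+\delta-2\delta d_i).
\]
They add up to $2$. Since $\delta|d_i|\le\frac14$, they are positive and $\theta_i''\ge\delta/2$. Put
\[
S=\sum_ib_i\big(\theta_iD_i(x)+\theta_i'D_i(w)+\theta_i''\bar D_i\big).
\]
Apply Lemma \ref{L1} to $x$ with $(\sigma,\sigma')=(1+\delta,(1+\delta)\rho)$, and to $w$ with $(\sigma,\sigma')=(\rho^2,\rho)$. We obtain
\begin{align*}
S={}&|u|^2-|u^+|^2-Q+\delta\alpha E(x)+\delta\beta E(w)\\
&-\big(u,(1+\delta)x+\rho^2w\big)+\big(u^+,(1+\delta)\rho x+\rho w\big).
\end{align*}
The expanded form of $q$ is
\[
q(u,x,z)=|u|^2-\big(u,(1+\delta)x+\rho z\big)+(x,z)+\tfrac\delta2\big(|x|^2-|z|^2\big).
\]
Comparing the last two formulas, we find
\begin{multline}\label{id1}
\delta\alpha E(x)+\delta\beta E(w)+q(u,x,\rho w)-q(u^+,\rho x,w)\\
=S+Q+\tfrac\delta2(1-\rho^2)\big(|x|^2+|w|^2\big).
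\end{multline}
Next let
\[
T=\rho D_z(w)+\delta\sum_jb_jD_z(v_j)=\rho E(w)-E(z)+(k_z,\rho w-z).
\]
The gradient of $q(u,x,\cdot)$ at $z$ is $-\beta k_z$, and its Hessian is $-\delta I$. Hence
\begin{equation}\label{id2}
\Phi(u,x)=\alpha E(x)-\beta\rho E(w)+q(u,x,\rho w)+\beta T+\tfrac\delta2|\rho w-z|^2 .
\end{equation}
We subtract $\Phi(u^+,\rho x)=\alpha E(\rho x)-\beta E(w)+q(u^+,\rho x,w)$ from \eqref{id2} and use \eqref{id1}:
\begin{equation}\label{id3}
\begin{aligned}
\Phi(u,x)-\Phi(u^+,\rho x)={}&Q+S+\beta T+\alpha\big(\rho E(x)-E(\rho x)\big)\\
&+\tfrac\delta2(1-\rho^2)\big(|x|^2+|w|^2\big)+\tfrac\delta2|\rho w-z|^2 .
\end{aligned}
\end{equation}

\emph{Step 3: absorbing the nonconvexity.}
Set
\[
P=|x|^2+|w|^2+|z|^2,\qquad
\Gamma=\sum_{i,j}b_ib_jG_i(v_j)+\sum_jb_jG_z(v_j)\ge0 .
\]
The second line of \eqref{id3} is at least $\gamma P$. By \eqref{DG} and the bounds on the weights,
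\[
S+\beta T\ge\gamma\Gamma-C\lambda(P+W).
\]
Applying \eqref{jensen} to $\rho x=\rho x+\delta\sum_jb_jv_j$ gives $\rho E(x)-E(\rho x)\ge-\lambda(|x|^2+W)$. Therefore
\[
\Phi(u,x)-\Phi(u^+,\rho x)\ge Q+\gamma(P+\Gamma)-C\lambda(P+W).
\]
Now use Lemma \ref{L2} with $y=z$, $t_0=\beta/(\beta+\rho\bar d)$ and $t_i=\rho d_i/(\beta+\rho\bar d)$. By \eqref{kz} and \eqref{halves}, the terms containing $u$ cancel:
\[
\kappa=\frac{\beta k_z-\rho u}{\beta+\rho\bar d}=\frac{\delta z-x}{\beta+\rho\bar d}.
\]
The lemma, \eqref{K} and \eqref{DG} give $W\le C\sqrt{PW}+C\Gamma$, and so $W\le C(P+\Gamma)$. For small $\lambda$ the negative term is thus absorbed. Undoing the translation, we have proved that for every $x\in\dom E$,
\begin{equation}\label{key}
\Phi(u,x)-\Phi(u^+,x^+)\ge Q+\gamma\big(|x-\bar v|^2+W\big),\qquad x^+=\rho x+\delta\bar v .
\end{equation}

\emph{Step 4: conclusion.}
In \eqref{key}, bound $\Phi(u^+,x^+)$ below by $\mu V(u^+)$ and take the infimum over $x$. This gives \eqref{law1}. For \eqref{law2}, apply \eqref{key} to step $n$ with $x$ and to step $n+1$ with $x^+$, and note that
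\[
\bar v_{n+1}-\bar v_n=(\bar v_{n+1}-x^+)+\rho(x-\bar v_n).
\]
Then take the infimum over $x$ again. Finally, if $\xi\in\partial E(x)$, then \eqref{Plow} and \eqref{sub} give
\[
\Phi(u^+,x^+)\ge\mu E(x)-\mu|\xi|\,|x-\bar v|-\tfrac{\mu\lambda}2|x-\bar v|^2 .
\]
Inserting this and \eqref{Pup} into \eqref{key} and using Young's inequality proves \eqref{apriori} for small $\lambda$.
\end{proof}

\begin{remark}
The function $V$ is used only in the analysis; the scheme is unchanged. By \eqref{close}, $V=E$ at equilibria. For differentiable $E$ we have $|V-E|\le C\tau|\nabla E|^2$ on all of $H$.
\end{remark}

\begin{corollary}[Gradient stability]\label{gs}
Let $H$ be finite-dimensional. Let $E\in C^1(H)$ satisfy \eqref{sc} and $E(u)\to\infty$ as $|u|\to\infty$, and let $\tau\lambda\le\eta$. Then \eqref{rk} is solvable for every $u$, and $V$ is bounded below and coercive. Along any numerical solution $V$ is nonincreasing, and $V(u_{n+2})=V(u_n)$ only if $\nabla E(u_n)=0$.

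Every numerical solution is bounded and all its limit points are equilibria. It converges if the equilibria are isolated or if $E$ is real analytic.
\end{corollary}

\begin{proof}
By \eqref{apriori} with $x=u$, the solutions of the stage equations are bounded uniformly over all step sizes in $(0,\tau]$. Schaefer's fixed point theorem gives a solution. Since $V\ge E_{\mu\tau/2}$, the function $V$ is bounded below and coercive. So $(u_n)$ is bounded, and by \eqref{apriori} so are the stages. From \eqref{halves},
\begin{equation}\label{mean}
\bar v_{n+1}-\bar v_n=-\tau\sum_ib_i\big((1-d_i)\nabla E(v_{n,i})+d_i\nabla E(v_{n+1,i})\big),
\end{equation}
and the coefficients in the sum add up to one.

If $V(u_{n+2})=V(u_n)$, then by (ii) all stages of the two steps coincide. By \eqref{mean} their common value is an equilibrium, and then it equals $u_n$.

In general, (ii) gives $W_n\to0$ and $\bar v_{n+1}-\bar v_n\to0$. Uniform continuity of $\nabla E$ on bounded sets and \eqref{mean} give $k_{n,i}\to0$. Hence $u_{n+1}-u_n\to0$ and $\nabla E(u_n)\to0$. The limit points thus form a compact connected set of equilibria, which is a single point if equilibria are isolated.

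For analytic $E$ we use the standard argument of \cite{AMA}; constants may now depend on $E$, $\tau$ and the solution. Let $V_\infty=\lim V(u_n)$, $f_n=V(u_n)-V_\infty$ and $g_n=|\nabla E(u_n)|+|u_{n+1}-u_n|$. As $\nabla E$ is locally Lipschitz, \eqref{mean} and (ii) give $g_n^2\le C(f_n-f_{n+2})$. By \eqref{close}, $E=V_\infty$ on the limit set. The \L ojasiewicz inequality near that set provides $\theta\in(0,\frac12]$ such that $|E(u_n)-V_\infty|^{1-\theta}\le Cg_n$ for large $n$. By \eqref{close}, also $f_n^{1-\theta}\le Cg_n$. Concavity of $t^\theta$ now gives $g_n\le C(f_n^\theta-f_{n+2}^\theta)$, so $\sum_ng_n<\infty$.
\end{proof}

\begin{remark}\label{solv}
Suppose $A$ is invertible and $x^T\Lambda A^{-1}x\ge\alpha_0\,x^T\Lambda x$ for a positive diagonal matrix $\Lambda$ and some $\alpha_0>0$. This holds for the Gauss, Radau IA and Radau IIA methods \cite[Section IV.14]{HW}. Then \eqref{rk} has a unique solution in any Hilbert space when $\tau\lambda<\alpha_0$. Indeed, on $H^s$ with the inner product weighted by $\Lambda$, the stages are the zero of the sum of the maximal monotone operator $\tau(\partial E+\lambda I)$ and the Lipschitz, strongly monotone map $v\mapsto A^{-1}(v-\mathbf 1u)-\tau\lambda v$.
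\end{remark}

\subsection{The Moreau envelope and variable steps}
A simpler Lyapunov function is available when
\begin{equation}\label{class}
\text{the order is at least two and }0\le c_i\le1\text{ for all }i.
\end{equation}
Let $L$ be the least constant such that
\begin{equation}\label{L}
|a_{ji}-b_i(1-c_i)|\le Lb_ic_i\qquad\text{for all }i,j,
\end{equation}
and put $L=\infty$ if there is none.

\begin{theorem}\label{moreau}
Let the method be algebraically stable and satisfy \eqref{class}. Let $h>0$, and suppose that $\lambda=0$ or $(16L+8)h\lambda\le1$. Then every step of size $\tau\le2h$ satisfies
\[
E_h(u)-E_h(u^+)\ge\frac{\tau}{h(2h+\tau)}\Big(\frac{|J_hu-\bar v|^2+|J_hu^+-\bar v|^2}{4}+\frac{W}{2L+1}\Big)+\frac{Q}{2h}.
\]
\end{theorem}

\begin{proof}
Normalize the step, replacing $h$ by $h/\tau\ge\frac12$. In this proof only, let $\delta=2/(2h+1)\le1$ and $\rho=1-\delta$. Note that $1-\delta/2=h\delta\ge\frac12$. Put $x=J_hu$, $y=J_hu^+$ and $k_y=(y-u^+)/h$. By \eqref{d1} and Lemma \ref{L1} with $(\sigma,\sigma')=(1,\rho)$,
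\begin{align*}
S&:=\sum_ib_i\big((1-\delta c_i)D_i(x)+\delta c_i\bar D_i\big)\\
&\phantom{:}=h\delta E(x)+\tfrac12\big(|u-x|^2-|u^+-\rho x|^2-(1-\rho^2)|x|^2-Q\big).
\end{align*}
Directly from the definition of $D_y$,
\begin{align*}
T&:=h\rho D_y(x)+h\delta\sum_jb_jD_y(v_j)\\
&\phantom{:}=h\rho E(x)-hE(y)+\tfrac12\big(|u^+-\rho x|^2-|u^+-y|^2-|y-\rho x|^2\big).
\end{align*}
Adding the two gives
\begin{equation}\label{mid}
h\big(E_h(u)-E_h(u^+)\big)=S+T+\tfrac12(P+Q),
\end{equation}
where
\[
P=(1-\rho^2)|x|^2+|y-\rho x|^2=\rho|x-y|^2+\delta\big(|x|^2+|y|^2\big).
\]
All weights in $S$ and $T$ are nonnegative. Let
\[
\Gamma=\sum_{i,j}b_ic_ib_jG_i(v_j)+h\sum_jb_jG_y(v_j).
\]
We use $D_i(x)\ge-\lambda(|x|^2+|v_i|^2)$, $D_y(x)\ge-\lambda|x-y|^2$, and $\sum_jb_j|v_j-p|^2=W+|p|^2$ for $p\in H$. Collecting terms,
\[
S+T\ge\delta\Gamma-\lambda(hP+2W).
\]
This settles the case $\lambda=0$, $L=\infty$.

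For finite $L$, apply Lemma \ref{L2} with $t_0=h\delta$ and $t_i=\delta c_i$. Here $\kappa=\delta(y-u^+)+\delta u^+=\delta y$ and $|c_j-\bar d|\le\frac12$. By \eqref{L},
\[
W\le\tfrac\delta2|y|\sqrt W+(L+\tfrac12)\Gamma .
\]
Thus $W\le\frac14\delta^2|y|^2+(2L+1)\Gamma$, and so $\delta W\le(2L+1)(\frac14P+\delta\Gamma)$. The hypothesis gives $h\lambda\le\frac18$ and $2\lambda\le\delta/(4L+2)$. The right side of \eqref{mid} is therefore at least
\[
\frac P8+\frac Q2+\frac{\delta W}{4L+2},
\]
which proves the claim.
\end{proof}

\begin{remark}
The function $E_h$ depends neither on the step nor on the tableau. So $E_h(u_n)$ is nonincreasing for any sequence of steps $\tau_n\le2h$. The method may also change from step to step, as long as each one satisfies the hypotheses.
\end{remark}

\subsection{The original energy}
If $A$ is invertible, the stability function has the limit $R(\infty)=1-b^TA^{-1}\mathbf 1$. When $|R(\infty)|<1$, the modified energy can be removed from the statement. We return to a constant step size.

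\begin{theorem}\label{orig}
Let the method be algebraically stable, with $A$ invertible and $|R(\infty)|<1$. There are an integer $m$ and constants $\eta',\gamma'>0$, depending only on the tableau, with the following property. If $\tau\lambda\le\eta'$, then every numerical solution satisfies
\[
\max_iE(v_{N,i})\le E(u_n)-\frac{\gamma'}{\tau}\sum_{l=n}^{N}|u_{l+1}-u_l|^2
\qquad\text{for all }n\ge0,\ N\ge n+m .
\]
If the method is stiffly accurate, that is $b_j=a_{sj}$, the same bound holds for $E(u_{N+1})$.
\end{theorem}

\begin{proof}
Take $\tau=1$, $n=0$ and $E(u_0)<\infty$. Constants depend on the tableau but not on $m$. We assume $\lambda\le m^{-2}$ and choose $m$ large. Write
\[
\Delta_l=|u_{l+1}-u_l|,\qquad Z_N=\sum_{l<N}\Delta_l^2,\qquad\|k\|^2=\sum_ib_i|k_i|^2 .
\]

\emph{Step 1: estimates for one step.}
Let $r=R(\infty)$, $p=\bar v-u$, $\Delta=|u^+-u|$ and $\zeta=A^{-1}\mathbf 1$. Then $k=\zeta p+A^{-1}(v-\mathbf 1\bar v)$, and the last term is $O(\sqrt W)$. Since $b^T\zeta=1-r$ and $\zeta^TM\zeta=1-r^2$,
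\[
\Delta=(1-r)|p|+O(\sqrt W),\qquad\sqrt Q=\sqrt{1-r^2}\,|p|+O(\sqrt W).
\]
It follows that
\begin{equation}\label{kb}
\Delta^2\le\|k\|^2\le C(W+Q),\qquad\|k\|^2\le C(W+\Delta^2).
\end{equation}
Normalize the step, so that $|u|,|u^+|\le C\|k\|$ by \eqref{halves}. Lemma \ref{L1} gives
\[
\sum_{i,j}b_ib_jG_i(v_j)\le\tfrac12\big(|u|^2-|u^+|^2\big)+2\lambda W\le C\Delta\|k\|+2\lambda W .
\]
In Lemma \ref{L2} take $t_0=0$ and $t_i=1$, so that $\kappa=u^+-u$. For small $\lambda$ we get $W\le C\Delta\|k\|$. Then \eqref{kb} gives $\|k\|\le C\Delta$. By \eqref{law1}, and by \eqref{close} with $x=v_{l,i}$,
\begin{equation}\label{ab}
V(u_{l+1})\le V(u_l)-\gamma_1\Delta_l^2,\qquad|V(u_l)-E(v_{l,i})|\le C\Delta_l^2 .
\end{equation}
The algebraic identity \eqref{as} also applies to the difference of two consecutive steps. With \eqref{sub} it gives
\[
\Delta_{l+1}^2\le\Delta_l^2+2\lambda\sum_ib_i|v_{l+1,i}-v_{l,i}|^2\le\Delta_l^2+C\lambda(\Delta_l^2+\Delta_{l+1}^2).
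\]
For large $m$ this implies $\Delta_N^2\le2\Delta_l^2$ whenever $N-m\le l<N$. Hence
\begin{equation}\label{last}
\Delta_N^2\le2Z_N/m\qquad(N\ge m).
\end{equation}

\emph{Step 2: $V(u_m)$ lies below $E(u_0)$.}
Let $x=J_1u_0$ and $a=|x-u_0|$. Then $E(x)\le E(u_0)-a^2/2$ and $u_0-x\in\partial E(x)$. By \eqref{close} and \eqref{ab},
\begin{equation}\label{I}
V(u_m)-E(u_0)\le C_1a^2-\gamma_1Z_m .
\end{equation}
For $l<m$ we have $V(u_m)\le V(u_l)\le\sum_ib_iE(v_{l,i})+C\Delta_l^2$ and $|v_{l,i}-x|^2\le C(a^2+mZ_m)$. Averaging \eqref{evi} with $y=x$ over $l<m$ therefore gives
\[
V(u_m)\le E(x)+\frac{a^2}{2m}+\frac{CZ_m}{m}+C\lambda(a^2+mZ_m).
\]
For large $m$, then,
\begin{equation}\label{II}
V(u_m)-E(u_0)\le-\tfrac14a^2+C_2Z_m/m .
\end{equation}
Add $4C_1$ times \eqref{II} to \eqref{I}. If $m\ge8C_1C_2/\gamma_1$, we obtain $V(u_m)\le E(u_0)-\gamma_2Z_m$ with $\gamma_2=\gamma_1/(2+8C_1)$.

\emph{Step 3: conclusion.}
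By \eqref{ab}, $V(u_N)\le E(u_0)-\gamma_2Z_N$ for all $N\ge m$. With \eqref{last}, and $m$ large,
\[
E(v_{N,i})\le E(u_0)-\gamma_2Z_N+C\Delta_N^2\le E(u_0)-\tfrac12\gamma_2Z_{N+1}.
\]
For a stiffly accurate method, $u_{N+1}=v_{N,s}$.
\end{proof}

\subsection{Application to the Allen--Cahn and Cahn--Hilliard equations}
Let $\Omega$ be a periodic box. Let $F:\mathbb R\to[0,\infty]$ be proper and lower semicontinuous, with $F(r)+\omega r^2/2$ convex for some $\omega\ge0$. For the quartic potential $\frac14(r^2-1)^2$ we have $\omega=1$. In the Cahn--Hilliard case we fix the mean of $u$ in $\dom F$ and subtract it.

\begin{corollary}
Theorems \ref{main}, \ref{moreau} and \ref{orig} apply to the energy \eqref{GL}, with $\lambda=\omega$ for the Allen--Cahn equation and $\lambda=\omega^2/(4\epsilon^2)$ for the Cahn--Hilliard equation.
\end{corollary}

\begin{proof}
The energy is lower semicontinuous in $L^2$ and, at fixed mean, in $H^{-1}$. It is the sum of a convex functional and $\frac12(\epsilon^2\|\nabla v\|_{L^2}^2-\omega\|v\|_{L^2}^2)$. This gives the first value of $\lambda$. For $v$ of mean zero we have $\|v\|_{L^2}^2\le\|\nabla v\|_{L^2}\|v\|_{H^{-1}}$, and so
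\[
\omega\|v\|_{L^2}^2\le\epsilon^2\|\nabla v\|_{L^2}^2+\frac{\omega^2}{4\epsilon^2}\|v\|_{H^{-1}}^2 ,
\]
which gives the second.
\end{proof}

No truncation of $F$ and no maximum-norm bound is involved. The same values of $\lambda$ serve for conforming Galerkin discretizations, with the discrete $H^{-1}$ norm in the second case, so the step restrictions do not depend on the mesh. The thin film models with and without slope selection have $\lambda=1/(4\epsilon^2)$, by $\|\nabla v\|_{L^2}^2\le\|\Delta v\|_{L^2}\|v\|_{L^2}$.

\section{Error analysis}\label{sec4}

Since the schemes are the classical ones, the known high-order estimates for smooth solutions \cite[Section IV.15]{HW} are unaffected. Here we assume no smoothness.

We recall the basic theory of \eqref{gf} from \cite[Chapter III]{Br}. For $u_0\in\overline{\dom E}$ there is a unique solution, and the distance between two solutions grows at most by the factor $e^{\lambda t}$. If $\xi_0\in\partial E(u_0)$, the solution is locally Lipschitz. At every $t\ge0$ it then has a right derivative, which belongs to $-\partial E(u(t))$ and has norm at most $e^{\lambda t}|\xi_0|$.

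\begin{theorem}\label{err}
Let the method be algebraically stable and satisfy \eqref{class}. There are $\eta'',C>0$, depending only on $K$, such that for $\tau\lambda\le\eta''$ and $u_0\in\overline{\dom E}$ every numerical solution satisfies
\[
|u_n-u(t_n)|\le Ce^{C\lambda t_n}\,|u_0-J_\tau u_0|,\qquad t_n=n\tau .
\]
\end{theorem}

The last factor is at most $\tau|\xi_0|/(1-\tau\lambda)$ if $\xi_0\in\partial E(u_0)$, and it is always at most $\sqrt{2\tau(E(u_0)-\inf E)}$. These are the rates obtained for the backward Euler method in \cite{Ru,NSV}. For convex $E$ the bound is uniform in time.

\begin{proof}
As in \cite{NSV}, we test a variational inequality for the scheme with the exact flow and conversely. Here the test points are time averages, shifted so that the leading terms telescope. Take $\tau=1$.

\emph{Step 1: a two-point inequality.}
Let $x,z\in\dom E$. For a normalized step, Lemma \ref{L1} with $(\sigma,\sigma')=(1,0)$ and $(0,1)$ gives
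\begin{multline*}
2\sum_ib_i\big((1-c_i)D_i(x)+c_iD_i(z)\big)\\
=E(x)+E(z)+|u-x|^2-|x|^2-|u^+-z|^2+|z|^2-Q .
\end{multline*}
We use \eqref{DG} and \eqref{jensen} and undo the normalization:
\begin{equation}\label{two}
\begin{aligned}
2E(\bar v)+|u^+-z|^2-|\bar v-z|^2\le{}&E(x)+E(z)+|u-x|^2-|\bar v-x|^2\\
&+3\lambda\big(W+|\bar v-x|^2+|\bar v-z|^2\big).
\end{aligned}
\end{equation}
Let $y(t)$ be the exact flow starting from $J_1u_0$. Set $y_n=y(n)$, $Y_n=\int_n^{n+1}y\,dt$ and $Y_{-1}=y_0$. In the derivation of \eqref{two}, replace $\sum_ib_i$, $c_i$, $v_i$, $k_i$ by $\int_0^1d\theta$, $\theta$, $y(n+\theta)$, $y'(n+\theta)$. Then \eqref{as} holds with $Q=0$ by the chain rule, and \eqref{halves} holds with $1-\theta$ in place of $d_i$ by integration by parts. So \eqref{two} also holds for $(u,\bar v,u^+)=(y_n,Y_n,y_{n+1})$, with $W=\int_n^{n+1}|y-Y_n|^2dt$.

\emph{Step 2: an almost monotone quantity.}
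Fix $N$, and put $\ell=e^{\lambda N}|u_0-y_0|$ and $e_n=|u_n-y_n|$. Since $u_0-y_0\in\partial E(y_0)$, we have $|y'|\le\ell$ on $[0,N]$, and $\partial E(y_n)$ has an element of norm at most $\ell$ for $n\le N$. By \eqref{apriori} with $x=y_n$,
\begin{equation}\label{loc}
|\bar v_n-y_n|^2+W_n\le C(e_n^2+\ell^2).
\end{equation}
Define
\[
\Theta_n=|u_n-Y_{n-1}|^2+|y_n-\bar v_n|^2-|\bar v_n-Y_{n-1}|^2+E(Y_{n-1})-E(\bar v_n).
\]
Add \eqref{two} for the scheme with $(x,z)=(Y_{n-1},Y_n)$ to \eqref{two} for the flow with $(x,z)=(\bar v_n,\bar v_{n+1})$. The terms $|\bar v_n-Y_n|^2$ without a factor $\lambda$ cancel, and \eqref{loc} gives
\begin{equation}\label{Theta}
\Theta_{n+1}\le\Theta_n+C\lambda(e_n^2+e_{n+1}^2+\ell^2)\qquad(n<N).
\end{equation}

\emph{Step 3: $\Theta_n$ controls the error.}
Since $|Y_{n-1}-y_n|\le\ell$, estimate \eqref{loc} shows that the three squares in $\Theta_n$ contribute at least $e_n^2-C\ell(e_n+\ell)$. By \eqref{sub}, $E(Y_{n-1})\ge E(y_n)-C\ell^2$. By \eqref{jensen}, \eqref{evi} and \eqref{loc},
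\[
E(\bar v_n)\le E(y_n)+\tfrac12e_n^2+C\lambda(e_n^2+\ell^2).
\]
For small $\lambda$ there is thus a constant $C_0$ such that
\[
\widetilde\Theta_n:=\Theta_n+C_0\ell^2\ge\tfrac14(e_n^2+\ell^2).
\]
Moreover $\Theta_0=e_0^2+E(y_0)-E(\bar v_0)\le C\ell^2$, by \eqref{sub}, \eqref{loc} and $e_0\le\ell$. From \eqref{Theta} we get $\widetilde\Theta_{n+1}\le(1+C\lambda)\widetilde\Theta_n$, and hence $e_N\le Ce^{C\lambda N}\ell$. Since $|u(N)-y_N|\le\ell$, the proof is complete.
\end{proof}

\section{Examples of Runge--Kutta schemes}\label{sec5}

The algebraic stability and the other classical properties of the methods below can be found in \cite[Chapter IV]{HW}.

\subsection{Gauss and Radau IIA methods of every order}

\begin{proposition}\label{K3}
For the Gauss and Radau IIA methods with any number of stages, \eqref{K} holds with $K=3$. Hence the constants in Theorems \ref{main} and \ref{err} do not depend on the order of these methods.
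\end{proposition}

\begin{proof}
Let $P_k$ be the Legendre polynomials, $x_j=2c_j-1$, and
\[
\mathcal K(x,t)=\sum_{k<s}(k+\tfrac12)P_k(x)P_k(t).
\]
Both families are collocation methods whose quadrature is exact up to degree $2s-2$. So the Lagrange polynomial of the node $x_j$ is $2b_j\mathcal K(x_j,\cdot)$, and
\[
a_{ij}=b_j\,I(x_j,x_i),\qquad I(x,y)=\int_{-1}^y\mathcal K(x,t)\,dt .
\]
By continuity it suffices to show $|I(x,y)|\le3$ for $|x|<1$ and $|y|\le1$.

Choose $p$ on the unit sphere of $\mathbb R^3$ with $p_3=x$. By the addition theorem, $\mathcal K(x,t)$ is the mean of $\mathcal K(1,p\cdot\nu)$ over the circle $\nu_3=t$ on the sphere. Therefore
\[
I(x,y)=\frac1{2\pi}\int_{\nu_3\le y}\mathcal K(1,p\cdot\nu)\,d\nu=\int_{-1}^1\chi(r)\,\mathcal K(1,r)\,dr,
\]
where $\chi(r)\in[0,1]$ is the fraction of the circle $p\cdot\nu=r$ on which $\nu_3\le y$.

On that circle $\nu_3=xr+\sqrt{(1-x^2)(1-r^2)}\cos\varphi$. So $\chi$ is a nondecreasing function of $(y-xr)/\sqrt{1-r^2}$. The derivative of this expression has the sign of $yr-x$, and changes sign at most once. Thus $\chi$ has total variation at most $2$. Finally, $\mathcal K(1,\cdot)=g'$ with $g=\frac12(P_s+P_{s-1})$, where $|g|\le1$ and $g(-1)=0$. Integration by parts gives $|I|\le1+2$.
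\end{proof}

\subsection{Explicit step sizes}
The constant $L$ in \eqref{L} is finite when all $c_i$ are positive, as for Gauss and Radau IIA methods. It is also finite for Radau IA and Lobatto IIIC methods with $s\ge2$, because there $c_1=0$ and $a_{j1}=b_1$ for all $j$. Theorem \ref{moreau} with $h=\tau/2$ requires $\tau\lambda\le1/(8L+4)$. Reading $L$ off the tableaux gives the following sufficient conditions.
\[
\begin{array}{lccc}
\text{method}&\text{order}&L&\tau\lambda\le\\ \hline
\text{implicit midpoint}&2&0&1/4\\
\text{Radau IIA},\ s=2&3&1&1/12\\
\text{Gauss},\ s=2&4&(1+\sqrt3)/2&1/15\\
\text{Radau IIA},\ s=3&5&<2.1&1/21
\end{array}
\]
For instance, the fifth-order Radau IIA method, applied to the Allen--Cahn equation with the quartic potential, dissipates $E_{1/42}$ for arbitrary steps $\tau_n\le1/21$. This holds for every $\epsilon$ and all initial data in $L^2$.

The Radau IIA and Lobatto IIIC methods are stiffly accurate with invertible $A$ and $R(\infty)=0$. So Theorem \ref{orig} gives decay of $E$ at the grid points for all of them.

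Theorem \ref{main} also covers methods outside \eqref{class}. An example is Crouzeix's three-stage diagonally implicit method of order four, whose nodes are approximately $1.069$, $0.5$ and $-0.069$.

\subsection{Sharpness of the hypotheses}\label{sharp}
Some bound on $\tau\lambda$ is necessary. For $E(u)=\frac14(u^2-1)^2$ on $\mathbb R$ we have $\lambda=1$. If $\tau>2$, the backward Euler method has the periodic solution $u_n=(-1)^n\sqrt{1-2/\tau}$, which rules out a strict Lyapunov function.

Next let $E(u)=u$ for $u\ge0$ and $E(u)=+\infty$ for $u<0$, so that $\lambda=0$. The midpoint rule with $\tau=1$ reads $u^+=2\max(u-\frac12,0)-u$ and has the solution $u_n=(-1)^n/2$. This example shows three things.
\begin{itemize}
\item For $h<\frac12$ we have $E_h(u_1)-E_h(u_0)=(1-2h)^2/(8h)>0$. So the range $\tau\le2h$ in Theorem \ref{moreau} cannot be enlarged.
\item The error at $t_n$, $n\ge1$, equals $\frac12=|u_0-J_1u_0|$. So Theorem \ref{err} is sharp up to the constant for the class \eqref{class}.
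\item $E(u_n)=+\infty$ for odd $n$, and $\sum_n|u_{n+1}-u_n|^2=\infty$. So Theorem \ref{orig} fails when $|R(\infty)|=1$, and Theorem \ref{main} cannot hold with $V=E$.
\end{itemize}
The increase of $E$ is not caused by the infinite values. Replace $E$ by the convex $C^{1,1}$ function $E_\varepsilon$. For each fixed odd $n$, the midpoint iterate $u_n$ tends to $-\frac12$ as $\varepsilon\to0$, and so $E_\varepsilon(u_n)\to\infty$ while $E_\varepsilon(u_0)\le\frac12$.

\section{Concluding remarks}\label{sec6}

Algebraic stability was introduced to guarantee contractivity. We have shown that it also guarantees a discrete gradient structure for all semiconvex energies, under a step restriction of the same form as for the backward Euler method. The standard implicit RK methods of every order therefore have an energy law for phase-field models without stabilization, truncation or auxiliary variables. Unlike the schemes of \cite{FTY}, they require the solution of nonlinear stage equations.

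Two questions are left open. We do not know whether every Radau IIA method decreases the original energy in each single step under \eqref{sc} and a bound on $\tau\lambda$, that is, whether one can take $m=0$ for these methods in Theorem \ref{orig}. It would also be useful to know the best constant $\eta$ for the Gauss and Radau families.

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony and B. Andrews, \emph{Convergence of the iterates of descent methods for analytic cost functions}, SIAM J. Optim. 16 (2005), 531--547.

\bibitem{ALL} G. Akrivis, B. Li and D. Li, \emph{Energy-decaying extrapolated RK--SAV methods for the Allen--Cahn and Cahn--Hilliard equations}, SIAM J. Sci. Comput. 41 (2019), A3703--A3727.

\bibitem{BPA} A. Bouchriti, M. Pierre and N. E. Alaa, \emph{Gradient stability of high-order BDF methods and some applications}, J. Difference Equ. Appl. 26 (2020), 74--103.

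\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BB} K. Burrage and J. C. Butcher, \emph{Stability criteria for implicit Runge--Kutta methods}, SIAM J. Numer. Anal. 16 (1979), 46--57.

\bibitem{Cr} M. Crouzeix, \emph{Sur la B-stabilit\'e des m\'ethodes de Runge--Kutta}, Numer. Math. 32 (1979), 75--82.

\bibitem{DD} D. Davis and D. Drusvyatskiy, \emph{Stochastic model-based minimization of weakly convex functions}, SIAM J. Optim. 29 (2019), 207--239.

\bibitem{DT} Y. Drori and M. Teboulle, \emph{Performance of first-order methods for smooth convex minimization: a novel approach}, Math. Program. 145 (2014), 451--482.

\bibitem{FSY} Z. Fu, J. Shen and J. Yang, \emph{Higher-order energy-decreasing exponential time differencing Runge--Kutta methods for gradient flows}, arXiv:2402.15142.

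\bibitem{FTY} Z. Fu, T. Tang and J. Yang, \emph{Energy diminishing implicit-explicit Runge--Kutta methods for gradient flows}, Math. Comp. 93 (2024); arXiv:2203.06034.

\bibitem{GZW} Y. Gong, J. Zhao and Q. Wang, \emph{Arbitrarily high-order unconditionally energy stable schemes for thermodynamically consistent gradient flow models}, arXiv:1907.05341.

\bibitem{HL} E. Hairer and C. Lubich, \emph{Energy-diminishing integration of gradient systems}, IMA J. Numer. Anal. 34 (2014), 452--461.

\bibitem{HW} E. Hairer and G. Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

\bibitem{HS} A. R. Humphries and A. M. Stuart, \emph{Runge--Kutta methods for dissipative and gradient dynamical systems}, SIAM J. Numer. Anal. 31 (1994), 1452--1485.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

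\bibitem{LNY} X. Li, K. Niu and J. Yang, \emph{Stability and convergence analysis of unconditionally original energy dissipative implicit-explicit Runge--Kutta methods for the phase field crystal models without Lipschitz assumptions}, arXiv:2601.05780.

\bibitem{NSV} R. H. Nochetto, G. Savar\'e and C. Verdi, \emph{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math. 53 (2000), 525--589.

\bibitem{QZZ} C. Quan, P. Zheng and Z. Zhou, \emph{A unified framework for original energy dissipation of equilibrium-preserving exponential Runge--Kutta methods for $L^2$ gradient flows}, arXiv:2610.11532.

\bibitem{RS} A. E. Ramirez and A. J. Salgado, \emph{Bochner stability for B-stable DIRK schemes}, arXiv:2608.27210.

\bibitem{Ru} J. Rulla, \emph{Error analysis for implicit approximations to solutions to Cauchy problems}, SIAM J. Numer. Anal. 33 (1996), 68--87.

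\bibitem{SL} J. Shin and J.-Y. Lee, \emph{An energy stable Runge--Kutta method for convex gradient problems}, J. Comput. Appl. Math. 367 (2020), 112455.

\bibitem{SH} A. M. Stuart and A. R. Humphries, \emph{Model problems in numerical stability theory for initial value problems}, SIAM Rev. 36 (1994), 226--257.

\bibitem{Xu} X. Xu, \emph{A unified Onsager framework for structure-preserving discretizations of dissipative systems}, arXiv:2612.40934.

\bibitem{ZEG} A. Zaitzeff, S. Esedo\u{g}lu and K. Garikipati, \emph{Variational extrapolation of implicit schemes for general gradient flows}, SIAM J. Numer. Anal. 58 (2020), 2799--2817.

\end{thebibliography}

\end{document}
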